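\documentclass[11pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of the weighted O'Neil inequality]
{A short proof of the weighted O'Neil inequality\\ for convolution and Riesz potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Nursultanov and Tikhonov on convolution with a weak $L^r$ kernel in weighted Lebesgue spaces. It consists of one pointwise estimate of a rearrangement followed by H\"older's inequality, and it uses no interpolation. The same estimate gives their upper bound for the weighted Riesz potential in Lorentz spaces.
\end{abstract}

\maketitle

\section{Introduction}

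This note concerns two-weight estimates for the convolution
$$
(K*g)(y)=\int_{\R^n}K(y-x)g(x)\,dx,\qquad y\in\R^n.
$$
O'Neil \cite{ON} proved that $L^p*L^{r,\infty}\subset L^q$ for $1<p<q<\infty$ and $1/r=1-1/p+1/q$. Here $X*Y\subset Z$ stands for the inequality $\|K*g\|_Z\le C\|g\|_X\|K\|_Y$. Power weights were introduced by Stein and Weiss \cite{SW} for the Riesz kernel and by Kerman \cite{Ke} for general kernels.

A weight is a nonnegative locally integrable function $w$, and $\|g\|_{L^p(w)}=\|wg\|_p$. For general weights $\mu$ and $\nu$, Nursultanov and Tikhonov \cite{NT} found a sufficient condition and a necessary condition for
\begin{equation}\label{emb}
L^p(\mu^{-1})*L^{r,\infty}\subset L^q(\nu).
\end{equation}
The elements of $L^p(\mu^{-1})$ are the products $\mu f$ with $f\in L^p$. Thus \eqref{emb} says that the operator
\begin{equation}\label{A}
Af=\nu\cdot\big(K*(\mu f)\big)
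\end{equation}
satisfies $\|Af\|_q\le C\|K\|_{r,\infty}\|f\|_p$.

The proof in \cite{NT}, the only one we know of, first tests $A$ on pairs of sets. Three lemmas are needed for this: a rearrangement bound, an integration by parts for sets of equal measure, and a decomposition into blocks for sets of different measures. A criterion from an earlier paper converts the outcome into an $L^{p,1}\to L^{q,\infty}$ bound. Finally, the exponents are perturbed and an interpolation theorem is applied.

Our aim is to give a direct proof. We keep the function $f$ in the rearrangement bound from the start. The hypotheses on the weights are then needed only at single points, where they state that a certain kernel on $(0,\infty)^2$ is bounded on the diagonal and decays like a power away from it. H\"older's inequality finishes the argument, and all the later steps of the original proof drop out.

The ingredients are classical, and only their arrangement is ours. Without weights, Lemma~\ref{L1} below is a slightly weaker form of O'Neil's rearrangement inequality \cite{ON}. We prove it by the averaging device found in the proof of \cite[Lemma 1]{NT}. Combining a rearrangement estimate with rearranged weights is a well-known method for the Fourier transform; see Heinig \cite{He} and the history in \cite{RS}. Related results for convolutions in weighted Lorentz and Orlicz--Lorentz spaces are in \cite{Kr} and \cite{KS}. That method ordinarily ends with an appeal to the theory of weighted Hardy inequalities, which is not needed here. Our last step is the usual estimate for homogeneous kernels \cite[Ch.~IX]{HLP}; compare Beckner's proof \cite{Be} of the Stein--Weiss inequality.

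We write $F\lesssim G$ if $F\le CG$, where $C$ depends only on the numerical parameters, including $C_0$ in \eqref{reg}. Further, $1/p+1/p'=1$, $0\cdot\infty=0$, $|E|$ is Lebesgue measure, $\nu(E)=\int_E\nu$, and $E-W=\{y-x:y\in E,\ x\in W\}$. The decreasing rearrangement and its average are
$$
g^*(t)=\inf\big\{\sigma\ge0:|\{|g|>\sigma\}|\le t\big\},\qquad
g^{**}(t)=\frac1t\int_0^tg^*(s)\,ds.
$$
The Lorentz quasi-norm $\|g\|_{p,\tau}$ is that of $t^{1/p}g^*(t)$ in $L^\tau(dt/t)$. In particular, $\|g\|_{p,p}=\|g\|_p$; see \cite{BS}.

\section{Main results}

Both theorems below are due to Nursultanov and Tikhonov \cite[Theorems 1 and 2]{NT}. They concern weights such that, for some $\alpha,\beta\ge0$ and $C_0\ge1$,
\begin{equation}\label{reg}
\mu^*(\lambda t)\le C_0\lambda^{-\alpha}\mu^*(t),\qquad
\nu^*(\lambda t)\le C_0\lambda^{-\beta}\nu^*(t),\qquad t>0,\ \lambda\ge1.
\end{equation}
Suprema over $|E|=|W|$ run over measurable sets of equal, finite and positive measure.

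\begin{theorem}\label{T1}
Fix $1<p\le q<\infty$ and $1<r<\infty$. Assume \eqref{reg} and
\begin{equation}\label{eps}
\varepsilon:=\min\Big(\alpha+\frac1r+\frac1p-1,\ \beta+\frac1r+\frac1{q'}-1\Big)>0.
\end{equation}
\textnormal{(A)} The inclusion \eqref{emb} holds, with a constant $\lesssim\mathcal G$, whenever
$$
\mathcal G:=\sup_{|E|=|W|}\frac{\nu(E)\mu(W)}{|E|^{1+\frac1r+\frac1p-\frac1q}}<\infty.
$$
\textnormal{(B)} Conversely, \eqref{emb} implies
$$
\mathcal S:=\sup_{|E|=|W|}\frac{\nu(E)\mu(W)}{|E|^{1+\frac1p-\frac1q}|E-W|^{\frac1r}}<\infty.
$$
\end{theorem}

\begin{remark}
The set $E-W$ need not be measurable, so $|E-W|$ is understood as outer measure. Pairs with $|E-W|=\infty$ contribute $0$ to $\mathcal S$.
\end{remark}

Next, let $A_\gamma$ be the operator \eqref{A} with the Riesz kernel $K(x)=|x|^{\gamma-n}$.

\begin{theorem}\label{T2}
Fix $1<p,q<\infty$, $0<\tau_1\le\tau_2\le\infty$ and $0<\gamma<n$. Let $\|A_\gamma\|$ be the norm of $A_\gamma:L^{p,\tau_1}\to L^{q,\tau_2}$.

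\noindent\textnormal{(A)} If \eqref{reg} holds with $\alpha+1/p>\gamma/n$ and $\beta+1/q'>\gamma/n$, then
$$
\|A_\gamma\|\lesssim\mathcal L:=\sup_{|E|=|W|}\frac{\nu(E)\mu(W)}{|E|^{2+\frac1p-\frac1q-\frac\gamma n}}.
$$
\textnormal{(B)} For arbitrary weights and every ball $B$,
$$
\nu(B)\mu(B)\lesssim\|A_\gamma\|\,|B|^{2+\frac1p-\frac1q-\frac\gamma n}.
$$
\end{theorem}

\section{Lemmas}

Two elementary facts about measurable functions with values in $[0,\infty]$ will be used:
\begin{gather}
g^*(t)\le\sup_{|E|=t}\frac1t\int_Eg\le g^{**}(t),\label{mean}\\
(g_1\cdots g_k)^*(kt)\le g_1^*(t)\cdots g_k^*(t).\label{prod}
\end{gather}
The first inequality in \eqref{mean} holds because $\{g>\sigma\}$ contains a set of measure $t$ when $\sigma<g^*(t)$. The second follows from $\int_Eg=\int_0^t(g\chi_E)^*$. For \eqref{prod}, note that $g_i\le g_i^*(t)$ outside a set of measure at most $t$.

\begin{lemma}\label{L1}
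For measurable $K,f\ge0$ and $t>0$,
$$
(Af)^*(2t)\le3\nu^*(t)\int_0^\infty\mu^*(s)f^*(s)K^{**}(\max(s,t))\,ds.
$$
\end{lemma}

\begin{proof}
Take a set $E$ of measure $t$ and put $\Phi(x)=\frac1t\int_EK(y-x)\,dy$. By \eqref{mean}, $\Phi\le K^{**}(t)$ everywhere. Also, if $|W|=s$, then
$$
\frac1s\int_W\Phi=\frac1t\int_E\Big(\frac1s\int_WK(y-x)\,dx\Big)dy\le K^{**}(s).
$$
Hence $\Phi^*(s)\le K^{**}(\max(s,t))$. Tonelli's theorem and \eqref{prod} now give
\begin{align*}
\frac1t\int_EK*(\mu f)=\int_{\R^n}\mu f\Phi
&=3\int_0^\infty(\mu f\Phi)^*(3s)\,ds\\
&\le3\int_0^\infty\mu^*(s)f^*(s)K^{**}(\max(s,t))\,ds.
\end{align*}
By \eqref{mean}, the right-hand side bounds $(K*(\mu f))^*(t)$. It remains to apply \eqref{prod} to the product of $\nu$ and $K*(\mu f)$.
\end{proof}

\begin{lemma}\label{L2}
Let $1<p,q,r<\infty$, and assume \eqref{reg} and \eqref{eps}. For $s,t>0$ put
$$
m(s,t)=\frac{s^{1/p'}\mu^*(s)\;t^{1/q}\nu^*(t)}{\max(s,t)^{1/r}},\qquad
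\omega(s,t)=\min\Big(\frac st,\frac ts\Big)^{\varepsilon}.
$$
Then $m\le C_0\,\mathcal G\,\omega$.
\end{lemma}

\begin{proof}
The first inequality in \eqref{mean} gives $m(u,u)\le\mathcal G$ for all $u>0$. For $\lambda\ge1$, by \eqref{reg},
$$
m(\lambda u,u)\le C_0\lambda^{\frac1{p'}-\frac1r-\alpha}\,m(u,u),\qquad
m(u,\lambda u)\le C_0\lambda^{\frac1q-\frac1r-\beta}\,m(u,u).
$$
Both exponents of $\lambda$ are at most $-\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\begin{proof}
(A) We may assume that $K,f\ge0$ and $\|K\|_{r,\infty}=\|f\|_p=1$. Then $K^{**}(u)\le r'u^{-1/r}$, and the two lemmas yield
\begin{equation}\label{key}
t^{1/q}(Af)^*(2t)\le3r'C_0\,\mathcal G\,H(t),\qquad
H(t):=\int_0^\infty\omega(s,t)\,s^{1/p}f^*(s)\,\frac{ds}s.
\end{equation}
Since $\int_0^\infty\omega\,\frac{ds}s=\int_0^\infty\omega\,\frac{dt}t=2/\varepsilon$, H\"older's inequality gives
$$
H(t)^p\lesssim\int_0^\infty\omega(s,t)f^*(s)^p\,ds.
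$$
It follows that $H\lesssim1$, because $\omega\le1$, and that $\int_0^\infty H^p\,\frac{dt}t\lesssim1$, by Tonelli's theorem. As $q\ge p$, we conclude that
$$
\|Af\|_q^q=2\int_0^\infty(Af)^*(2t)^q\,dt
\lesssim\mathcal G^q\int_0^\infty H^q\,\frac{dt}t\lesssim\mathcal G^q.
$$

(B) Let $|E|=|W|$ and $|E-W|<\infty$. Choose a measurable set $S\supset E-W$ with $|S|=|E-W|$, and take $K=\chi_S$. Then $A\chi_W=\mu(W)\,\nu$ on $E$. If \eqref{emb} holds with constant $C$, then
$$
\nu(E)\mu(W)\le|E|^{1/q'}\|A\chi_W\|_q\le C\,|E|^{1/q'}|W|^{1/p}|E-W|^{1/r}.
$$
Thus $\mathcal S\le C$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S5}

\begin{proof}
(A) Put $1/r=1-\gamma/n$. Then $\|K\|_{r,\infty}\lesssim1$, condition \eqref{eps} holds, and $\mathcal G=\mathcal L$. The derivation of \eqref{key} used neither $p\le q$ nor the normalization of $f$. So it is enough to prove that
\begin{equation}\label{lor}
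\|H\|_{L^{\tau_2}(dt/t)}\lesssim\|h\|_{L^{\tau_1}(dt/t)},\qquad h(s):=s^{1/p}f^*(s).
\end{equation}
This is immediate if $\tau_1=\infty$. Let $\tau=\tau_1<\infty$. For $s/2\le u\le s$ we have $h(s)\le2^{1/p}h(u)$ and $\omega(s,t)\le2^\varepsilon\omega(u,t)$. Since $\int_0^\infty\omega^{1/2}\,\frac{ds}s=4/\varepsilon$, we get
$$
H(t)^\tau\lesssim\sup_{s>0}\,\omega(s,t)^{\tau/2}h(s)^\tau
\lesssim\int_0^\infty\omega(u,t)^{\tau/2}h(u)^\tau\,\frac{du}u.
$$
As before, this gives \eqref{lor} for $\tau_2=\infty$ and for $\tau_2=\tau$, and hence for all $\tau_2$ in between.

(B) For $x,y\in B$ we have $|x-y|^{\gamma-n}\gtrsim|B|^{\gamma/n-1}$. Using \eqref{mean} and the embedding $L^{q,\tau_2}\subset L^{q,\infty}$, we obtain
\begin{align*}
|B|^{\gamma/n-1}\nu(B)\mu(B)\lesssim\int_BA_\gamma\chi_B
&\le q'|B|^{1/q'}\|A_\gamma\chi_B\|_{q,\infty}\\
&\lesssim\|A_\gamma\|\,|B|^{1/q'+1/p}.\qedhere
\end{align*}
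\end{proof}

\section{Final remarks}

{\bf 1.} The proof of Theorem \ref{T1}(A) uses $\mathcal G$ only as an upper bound for
$$
\mathcal G_*:=\sup_{u>0}u^{\frac1{p'}+\frac1q-\frac1r}\mu^*(u)\nu^*(u).
$$
Keeping the constants, we have $H\le(2/\varepsilon)^{1/p'}$ and $\int_0^\infty H^p\,\frac{dt}t\le(2/\varepsilon)^p$ when $\|f\|_p=1$. Therefore
$$
\|Af\|_q\le3\cdot2^{1/q}\,r'C_0\,(2/\varepsilon)^{\frac1{p'}+\frac1q}\,\mathcal G_*\,\|K\|_{r,\infty}\|f\|_p.
$$

\medskip

{\bf 2.} The argument also covers \cite[Theorem 3]{NT}, which deals with a fixed kernel $K$. Let $p,q,\tau_1,\tau_2$ be as in Theorem \ref{T2}. We claim that
\begin{equation}\label{D}
\|A\|_{L^{p,\tau_1}\to L^{q,\tau_2}}\lesssim
\mathcal D:=\sup_{u>0}u^{\frac1{p'}+\frac1q}\mu^{**}(u)\nu^{**}(u)K^{**}(u)
\end{equation}
under either of the following hypotheses, required for all $t>0$ and $\lambda\ge1$:
\begin{itemize}
\item[(a)] \eqref{reg} holds and $K^*(\lambda t)\lesssim\lambda^{-\rho}K^*(t)$, where $\alpha+\rho>1/p'$ and $\beta+\rho>1/q$;
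\item[(b)] $\mu^*(t)\lesssim\lambda^{\bar\alpha}\mu^*(\lambda t)$ and $\nu^*(t)\lesssim\lambda^{\bar\beta}\nu^*(\lambda t)$, where $\bar\alpha<1/p'$ and $\bar\beta<1/q$.
\end{itemize}
Indeed, put
$$
m_K(s,t)=s^{1/p'}\mu^*(s)\,t^{1/q}\nu^*(t)\,K^{**}(\max(s,t)),
$$
so that $m_K(u,u)\le\mathcal D$. In case (a), integration gives $K^{**}(\lambda u)\lesssim\lambda^{-\rho}K^{**}(u)$, whence
$$
m_K(\lambda u,u)\lesssim\lambda^{\frac1{p'}-\alpha-\rho}\mathcal D,\qquad
m_K(u,\lambda u)\lesssim\lambda^{\frac1q-\beta-\rho}\mathcal D.
$$
In case (b),
$$
m_K(u/\lambda,u)\lesssim\lambda^{\bar\alpha-\frac1{p'}}\mathcal D,\qquad
m_K(u,u/\lambda)\lesssim\lambda^{\bar\beta-\frac1q}\mathcal D.
$$
In both cases $m_K\lesssim\mathcal D\,\omega$ for some $\varepsilon>0$, and \eqref{D} follows from Lemma \ref{L1} and \eqref{lor}.

Hypothesis (b) is weaker than its counterpart in \cite{NT}. There one assumes in addition that $K^*(t)\lesssim\lambda^{\bar\rho}K^*(\lambda t)$ with $\bar\alpha+\bar\rho<1/p'$ and $\bar\beta+\bar\rho<1/q$.

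\begin{thebibliography}{99}

\bibitem{Be} W. Beckner, \emph{Pitt's inequality with sharp convolution estimates}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1871--1885.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, Cambridge Univ. Press, 1934.

\bibitem{He} H. P. Heinig, \emph{Weighted norm inequalities for classes of operators}, Indiana Univ. Math. J. \textbf{33} (1984), 573--582.

\bibitem{Ke} R. A. Kerman, \emph{Convolution theorems with weights}, Trans. Amer. Math. Soc. \textbf{280} (1983), 207--219.

\bibitem{KS} R. Kerman and S. Spektor, \emph{Orlicz--Lorentz gauge functional inequalities for some integral operators}, arXiv:2102.11431.

\bibitem{Kr} M. K\v{r}epela, \emph{Convolution in weighted Lorentz spaces of type $\Gamma$}, Math. Scand. \textbf{119} (2016), 113--132.

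\bibitem{NT} E. Nursultanov and S. Tikhonov, \emph{Weighted norm inequalities for convolution and Riesz potential}, Potential Anal. \textbf{42} (2015), 435--456. Statement numbers refer to arXiv:1307.0206.

\bibitem{ON} R. O'Neil, \emph{Convolution operators and $L(p,q)$ spaces}, Duke Math. J. \textbf{30} (1963), 129--142.

\bibitem{RS} J. Rastegari and G. Sinnamon, \emph{Weighted Fourier inequalities via rearrangements}, arXiv:1608.02312.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Fractional integrals on $n$-dimensional Euclidean space}, J. Math. Mech. \textbf{7} (1958), 503--514.

\end{thebibliography}

\end{document}
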